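\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\N{\mathbb{N}}
\def\Diff{\mathrm{Diff}_{\mu}^{1}(M)}
\def\Sympl{\mathrm{Sympl}_{\omega}^{1}(M)}
\def\LE{\mathrm{LE}}
\def\DD{\mathcal{D}}
\def\GG{\mathcal{G}}
\def\HH{\mathcal{H}}
\def\mm{\mathbf{m}}
\def\eps{\varepsilon}
\def\ang{\sphericalangle}
\def\minus{\smallsetminus}
\def\wp{\mathord{\wedge}^p}
\def\hA{\widehat{A}}
\def\tg{\tilde{g}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{A short proof of the Bochi--Viana dichotomy for\\
volume preserving and symplectic diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
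Bochi and Viana proved that, at a continuity point of the integrated Lyapunov
exponents among $C^1$ volume preserving diffeomorphisms, almost every orbit has
trivial or dominated Oseledets splitting. In particular this holds generically.

We give a short self-contained proof, which also recovers their estimate for the
jump of the exponents. The only perturbations used are small rotations of small
balls. They produce a very small decrease of the exponents, and this is enough
when they are applied to an almost minimizer.

The same proof yields Bochi's theorem for symplectic diffeomorphisms, without
random walks.
\end{abstract}

\section{Introduction}

The Oseledets splitting of a conservative diffeomorphism is, in general, only
measurable. For $C^1$ generic systems much more is true: \emph{along almost every
orbit, each gap between Lyapunov exponents comes from a dominated splitting.}
On surfaces this was announced by Ma\~n\'e~\cite{ManeICM,ManeSketch} and proved
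by Bochi~\cite{B02}. Bochi and Viana~\cite{BV} established it for volume
preserving maps in every dimension, and Bochi~\cite{B10} for symplectic maps.
It is a starting point for the description of generic conservative dynamics by
Avila, Crovisier, Wilkinson~\cite{ACW}.

These proofs follow Ma\~n\'e's idea: in the absence of domination, a small
perturbation can send a fast direction to a slow one, and this lowers the
exponents. For linear cocycles the base dynamics is left untouched, and
expositions of the two-dimensional case can be found in~\cite{AB,Viana}. For
diffeomorphisms, the main effort goes into making the exchange of directions
happen at \emph{most} points of the support of the perturbation, and along
\emph{most} orbits. In~\cite{BV} this is done with nested rotations of thin
cylinders and with Kakutani castles. The paper~\cite{B10} simplifies the global
part. Its local part distinguishes four types of non-dominance, one of which is
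handled by a random walk.

Here we show that this effort can be avoided: \emph{it suffices that the exchange
happen on a fixed proportion of the points, however small.}

\subsection{Dominated splittings}

Let $M$ be a compact manifold of dimension $d\ge2$, and $\mu$ a smooth volume
with $\mu(M)=1$. Write $\mm(L)=\inf_{\|v\|=1}\|Lv\|$ for the co-norm of a linear
map. Given a diffeomorphism $f$, a splitting $T_xM=E\oplus F$ into non-zero
subspaces is \emph{$m$-dominated at $x$} if
\begin{equation}\label{e.dom}
\big\|Df^m|_{Df^k(F)}\big\|\le\tfrac12\,\mm\big(Df^m|_{Df^k(E)}\big)
\end{equation}
for every $k\in\Z$. It is \emph{dominated at $x$} if this holds for some
$m\ge 1$, a property independent of the Riemannian metric. Its \emph{index} is
$\dim E$. A splitting $E^1\oplus\dots\oplus E^l$ is dominated at $x$ if so is
$(E^1\oplus\dots\oplus E^j)\oplus(E^{j+1}\oplus\dots\oplus E^l)$ for each
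$1\le j<l$.

Let $\DD_p(f,m)$ be the set of points with an $m$-dominated splitting of index
$p$, and let $\DD_p(f)=\bigcup_m\DD_p(f,m)$.

\subsection{The volume preserving dichotomy}

Let $\Diff$ be the space of $C^1$ diffeomorphisms preserving $\mu$, with the
$C^1$ topology. Denote by $\lambda_1(f,x)\ge\dots\ge\lambda_d(f,x)$ the Lyapunov
exponents of $f\in\Diff$. Their sum is zero, and the Oseledets splitting is
called \emph{trivial} at $x$ if they all vanish. For $1\le p\le d-1$, put
$$
\LE_p(f)=\int_M\big[\lambda_1(f,x)+\dots+\lambda_p(f,x)\big]\,d\mu(x),
\qquad
\gamma_p(f,x)=\lambda_p(f,x)-\lambda_{p+1}(f,x).
$$
Our purpose is to give a new proof of the two following statements.

\begin{theorem}[Bochi, Viana]\label{t.vol}
For every $f$ in a residual subset of $\Diff$, the Oseledets splitting is trivial
or dominated at $\mu$-almost every point.
\end{theorem}

\begin{theorem}[Bochi, Viana]\label{t.cont}
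If the functions $\LE_1,\dots,\LE_{d-1}:\Diff\to\R$ are continuous at $f$, then
the Oseledets splitting of $f$ is trivial or dominated at $\mu$-almost every
point.
\end{theorem}

\subsection{The symplectic dichotomy}

Suppose now that $d=2q$, that $\omega$ is a symplectic form on $M$, and that
$\mu$ is the normalized volume of $\omega^q$. Let $\Sympl$ be the space of $C^1$
diffeomorphisms preserving $\omega$. Part 1 of the next theorem is due to
Bochi~\cite{B10}, and part 2 to Bochi and Viana~\cite{BV}.

\begin{theorem}\label{t.sympl}
\mbox{}
\begin{enumerate}
\item Theorems~\ref{t.vol} and~\ref{t.cont} hold with $\Sympl$ in the place of
$\Diff$.
\item If $\LE_q:\Sympl\to\R$ is continuous at $f$, then almost every orbit either
has at least two zero exponents or is uniformly hyperbolic.
\end{enumerate}
\end{theorem}

\subsection{The jump estimate and the method}

We treat both settings at once. Let $\GG$ stand for either $\Diff$ or $\Sympl$.
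All the previous statements follow from the next one, which corresponds to the
quantitative results of \cite[section~4.3]{BV} and~\cite{B10}.

\begin{theorem}\label{t.jump}
For every $f\in\GG$ and $1\le p\le d-1$,
$$
\liminf_{g\to f,\ g\in\GG}\LE_p(g)\le
\LE_p(f)-\frac12\int_{M\minus\DD_p(f)}\gamma_p(f,x)\,d\mu(x).
$$
\end{theorem}

Rotating round balls along a non-dominated orbit segment exchanges directions on
a small proportion of the support. This decreases $\LE_p$ by a small fraction of
the desired amount (proposition~\ref{p.drop}). However, the fraction depends only
on the size of the perturbation and on a bound for the derivative, and the support
may be taken with arbitrarily small measure. We then choose $g$ that almost
minimizes $\LE_p$ among the small perturbations of $f$ whose support has small
measure. Lack of domination is detected in finite time, so $g$ inherits it from
$f$ at most points. Perturbations with disjoint supports do not add up in the
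$C^1$ distance, so $g$ can be perturbed again within the same class. Since $\LE_p$
can hardly decrease any further, the gap of $g$ must already be small at most of
those points.

This minimization argument is, to our knowledge, new in this context. The other
ingredients are crude forms of known ones. Lemma~\ref{l.chain} is a variant of a
classical argument, see Ma\~n\'e~\cite{ManeECL} and \cite[section~7]{BV}.
Lemma~\ref{l.rotation} is an easy case of the conservative Franks
lemma~\cite{Franks,BDP,BCF}. Performing the exchange in the middle of a long
segment, and measuring its effect on the exterior power (lemma~\ref{l.minor}),
comes from~\cite{B02,BV}, and so does the use of maximal towers. The averaging in
lemma~\ref{l.adapted} is of the kind used to construct adapted
metrics~\cite{BKRH,B18}. We prove all these lemmas. Apart from the theorem of
Oseledets, only textbook facts are quoted.

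Two further results of~\cite{BV} are not reproved here: the version for linear
cocycles, and the fact that hyperbolic sets of generic non-Anosov symplectic maps
have zero volume. Neither is needed for the theorems above.

\section{Preliminaries}

The index $p\in\{1,\dots,d-1\}$ is fixed until section~\ref{ss.end}. We write as
if $M$ had no boundary. A boundary would be an invariant null set, which can be
discarded: we only perturb near finitely many typical orbit segments at a time.

\subsection{Lyapunov exponents}

The theorem of Oseledets (see~\cite{Arnold}) gives, for $g\in\GG$, an invariant
full measure set of \emph{regular} points $x$ and a measurable invariant splitting
of $T_xM$, with one subspace for each distinct exponent $\lambda$, whose non-zero
vectors satisfy $\frac1n\log\|Dg^n_xv\|\to\lambda$ as $n\to\pm\infty$. Counted
with the dimensions of these subspaces, the exponents add up to zero. Moreover,
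denoting by $\wp$ the $p$-th exterior power,
\begin{equation}\label{e.LE}
\LE_p(g)=\lim_{n\to\infty}\frac1n\int\log\|\wp Dg^n\|\,d\mu
=\inf_{n\ge1}\frac1n\int\log\|\wp Dg^n\|\,d\mu .
\end{equation}
In particular $\LE_p$ is non-negative and upper semi-continuous on $\GG$. When
$x$ is regular and $\gamma_p(g,x)>0$, we write $T_xM=E_x\oplus F_x$, where $E_x$
is the sum of the Oseledets subspaces of $\lambda_1,\dots,\lambda_p$ and $F_x$ is
the sum of the others.

The next lemma allows us to read $\LE_p(g)$ from a single iterate.

\begin{lemma}\label{l.adapted}
Given $g\in\GG$ and $\sigma>0$, there are $C>0$ and a continuous real function
$\nu$, defined on the space of linear isomorphisms between tangent spaces of $M$,
such that
$$
\nu(TT')\le\nu(T)+\nu(T'),\qquad
\big|\nu(T)-\log\|\wp T\|\big|\le C,\qquad
\int\nu(Dg_x)\,d\mu(x)<\LE_p(g)+\sigma .
$$
\end{lemma}

\begin{proof}
Take $N$ with $\frac1N\int\log\|\wp Dg^N\|\,d\mu<\LE_p(g)+\sigma$. For non-zero
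$p$-vectors $\xi$, let
$$
G(\xi)=\frac1N\sum_{j=0}^{N-1}\log\|\wp Dg^j(\xi)\|,
\quad\text{and put}\quad
\nu(T)=\max_{\|\xi\|=1}\big[G(\wp T(\xi))-G(\xi)\big].
$$
The bracket does not change when $\xi$ is rescaled, which gives the first
property. The second holds because $G(\xi)-\log\|\xi\|$ is bounded. For $T=Dg_x$
the bracket telescopes, so that $\nu(Dg_x)\le\frac1N\log\|\wp Dg^N_x\|$.
\end{proof}

\subsection{Domination in finite time}

Let $\DD_p^N(f,m)$ be the set of points $x$ for which there are subspaces
$E,F\subset T_xM$, of dimensions $p$ and $d-p$, that satisfy~\eqref{e.dom} for
$|k|\le N$. Notice that~\eqref{e.dom} forces $E\cap F=\{0\}$.

\begin{lemma}\label{l.dom}
Let $f\in\GG$.
\begin{enumerate}
\item The sets $\DD_p^N(f,m)$ are compact, and they decrease to the invariant set
$\DD_p(f,m)$ as $N\to\infty$.
\item If $x\in\DD_p(f)$ is regular and $\gamma_p(f,x)>0$, then $E_x\oplus F_x$ is
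dominated at~$x$.
\end{enumerate}
\end{lemma}

\begin{proof}
The triples $(x,E,F)$ that satisfy~\eqref{e.dom} for $|k|\le N$ form a decreasing
sequence of compact sets. Projecting to $M$ we get part 1.

For part 2, let $E\oplus F$ be dominated at $x$, with index $p$. Then
$\|Df^{km}|_F\|\le2^{-k}\mm(Df^{km}|_E)$ for some $m$ and all $k\ge1$. So every
vector outside $F$ has larger forward exponent than every non-zero vector in $F$.
The space $F_x$ has the same property. Two subspaces with this property are
nested, and these two have the same dimension. Hence $F=F_x$. Reversing time,
$E=E_x$.
\end{proof}

\subsection{Towers}

\begin{lemma}\label{l.tower}
Let $g\in\GG$.
\begin{enumerate}
\item The periodic points with $\gamma_p(g,x)>0$ form a null set.
\item Given $\ell\ge1$ and a measurable set $A$ of non-periodic points, there is a
measurable $Y\subset A$ such that $Y\cap g^j(Y)=\varnothing$ for $0<|j|<\ell$, and
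$A\subset\bigcup_{|j|<\ell}g^j(Y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
At a Lebesgue density point of the set of fixed points of $g^k$ we have $Dg^k=I$,
and so all the exponents vanish. This gives part 1. For part 2, cover $A$ by open
sets $V_1,V_2,\dots$, each disjoint from its first $\ell-1$ iterates. Take
$Y=\bigcup_iY_i$, where $Y_i$ is defined inductively as $A\cap V_i$ minus the
union of the $g^j(Y_k)$ with $k<i$ and $|j|<\ell$.
\end{proof}

\subsection{Coordinates, metrics, supports}\label{ss.metric}

Fix a Riemannian metric whose volume is a constant multiple of $\mu$. In the
symplectic case, take it compatible with $\omega$. Every point is the center of a
chart that carries the Riemannian volume, respectively $\omega$, to the standard
one on $\R^d$. After composing with a linear map, we may assume that the derivative
of the chart at its center is an isometry. Riemannian balls are denoted $B_r(x)$.

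For $h\in\GG$, let $\supp h$ be the closure of $\{x;\ h(x)\ne x\}$, and let
$$
|h|=\max\big\{\dist(Dh(v),v);\ v\in TM,\ \|v\|\le1\big\},
$$
where the distance is that of the Sasaki metric on $TM$. If $|h|\to0$ then
$fh\to f$ in $\GG$ (juxtaposition means composition). If $|h|\le1/2$ then
$\|Dh^{\pm1}\|\le2$, because $v\mapsto\|v\|$ is $1$-Lipschitz. Finally, since a
diffeomorphism preserves its own support,
\begin{equation}\label{e.max}
\supp h\cap\supp h'=\varnothing
\quad\Longrightarrow\quad |hh'|=\max\{|h|,|h'|\}.
\end{equation}

\section{Local consequences of non-dominance}

This section contains all the geometry we need, namely:

\begin{proposition}\label{p.local}
Given $0<\eps<1/2$ and $K\ge1$, there are $m\in\N$ and $0<\theta<1$ with the
following property. Let $g\in\GG$ satisfy $\|Dg^{\pm1}\|\le K$, let $y$ be
non-periodic, and let $v,w\in T_yM$ be unit vectors with
\begin{equation}\label{e.vw}
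\|Dg^m_y(w)\|\ge\tfrac12\|Dg^m_y(v)\|.
\end{equation}
Then there is a local $C^1$ diffeomorphism $\Phi$ fixing $y$, with
$D\Phi_y(\R v)=\R w$ and $\|D\Phi_y\|\le K^{2m}$, such that for every small $r>0$
some $h\in\GG$ with $|h|<\eps$ satisfies:
\begin{itemize}
\item[(i)] $h$ preserves each of the sets $g^j(B_r(y))$, $0\le j\le m$, and is
supported in their union;
\item[(ii)] $(gh)^{m+1}=g^{m+1}\Phi$ on $B_{\theta r}(y)$.
\end{itemize}
\end{proposition}

\subsection{Rotations of balls}

\begin{lemma}\label{l.rotation}
Given $\eps>0$ there is $0<\alpha<1$ with the following property. Let
$\ell,\ell'\subset T_xM$ be lines with $\sin\ang(\ell,\ell')\le\alpha$. Then there
is a local diffeomorphism $\rho$ fixing $x$, such that $D\rho_x$ is an isometry
sending $\ell$ to $\ell'$ and, for every small $s>0$, there is $h\in\GG$ with
$$
|h|<\eps,\qquad \supp h\subset B_s(x),\qquad h=\rho\ \text{ on }B_{s/4}(x).
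$$
\end{lemma}

\begin{proof}
Work in a chart centered at $x$, as in section~\ref{ss.metric}. The group
$\mathrm{SO}(d)$, respectively $\mathrm{U}(q)$, is transitive on the unit sphere.
So $\ell'=e^X\ell$ for some $X$ in its Lie algebra, with $\|X\|$ uniformly small
if $\alpha$ is small. Put $\rho=e^X$.

Fix a smooth radial function $\beta$ on $\R^d$, equal to $1$ for $\|z\|\le1/3$ and
to $0$ for $\|z\|\ge1/2$. In the volume preserving case consider the vector field
$\beta(z)Xz$, which has zero divergence because $X$ is skew-symmetric. In the
symplectic case consider the Hamiltonian field of $\beta Q$, where $Q$ is the
quadratic Hamiltonian of the field $Xz$. Either field depends linearly on $X$.
Hence its time one map $\varphi$ satisfies $\sup\|D\varphi-I\|<\eps/2$ if $\alpha$
is small. Also $\varphi(z)=e^Xz$ for $\|z\|<1/3$, since the maps $e^{tX}$ preserve
that ball. Take $h(z)=s\varphi(z/s)$. It has the required properties for small
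$s$, because the Riemannian metric agrees with the Euclidean one at the origin.
\end{proof}

\subsection{A chain of directions}

\begin{lemma}\label{l.chain}
Let $0<\alpha<1$ and $\alpha^2(1+\alpha^2)^{m-1}\ge2$. If the unit vectors
$v,w\in T_yM$ satisfy~\eqref{e.vw}, then there are non-zero vectors
$u_0=v,u_1,\dots,u_m,u_{m+1}=w$ in $T_yM$ such that
$$
s_j:=\sin\ang\big(Dg^j(u_j),Dg^j(u_{j+1})\big)\le\alpha
\quad\text{for }0\le j\le m.
$$
\end{lemma}

\begin{proof}
Write $v_j=Dg^j(v)$ and $w_j=Dg^j(w)$. If $\sin\ang(v_i,w_i)\le\alpha$ for some
$0\le i\le m$, take $u_j=v$ for $j\le i$ and $u_j=w$ for $j>i$. Otherwise
$\|v_j+tw_j\|\ge\alpha t\|w_j\|$ for all $t>0$ and $0\le j\le m$. Take
$u_j=v+t_jw$, with $t_j=\alpha(1+\alpha^2)^{j-1}$, for $1\le j\le m$. The
inequality $\sin\ang(u,u+u')\le\|u'\|/\|u\|$ gives $s_0\le\alpha$ and
\[
s_j\le\frac{\alpha^2t_j\|w_j\|}{\|v_j+t_jw_j\|}\le\alpha\quad(0<j<m),
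\qquad
s_m\le\frac{\|v_m\|}{t_m\|w_m\|}\le\frac2{t_m}\le\alpha.\qedhere
\]
\end{proof}

\subsection{Proof of proposition~\ref{p.local}}

\begin{proof}
Take $\alpha$ from lemma~\ref{l.rotation}, then $m$ and the $u_j$ from
lemma~\ref{l.chain}, and let $\theta=\frac14(2K^2)^{-m}$. For $0\le j\le m$, apply
lemma~\ref{l.rotation} at $g^j(y)$ to the lines spanned by $Dg^j(u_j)$ and
$Dg^j(u_{j+1})$, and call $\rho_j$ the resulting map. Then
$$
\Phi=g^{-m}\,\rho_m\,g\,\rho_{m-1}\cdots g\,\rho_0
$$
fixes $y$, and $D\Phi_y$ sends $\R v$ to $\R w$ and has norm at most $K^{2m}$.

For small $r$, the sets $g^j(B_r(y))$, $0\le j\le m$, are pairwise disjoint. They
contain the balls $B_s(g^jy)$, where $s=K^{-m}r$. Let $h$ be the composition of
the $m+1$ diffeomorphisms that lemma~\ref{l.rotation} provides in these balls.
Then (i) holds, and $|h|<\eps$ by~\eqref{e.max}. The map $gh$ is $2K$-Lipschitz
and agrees with $g$ at $y,\dots,g^m(y)$. Therefore, for $0\le j\le m$, the set
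$(gh)^j(B_{\theta r}(y))$ lies in $B_{s/4}(g^jy)$, where $h=\rho_j$. This
gives~(ii).
\end{proof}

\section{Proof of theorems~\ref{t.vol} to~\ref{t.jump}}

\subsection{The effect of one exchange}

Let $y$ be a regular point of $g\in\GG$ with $\gamma_p(g,y)>0$, and fix $L>0$.
Define
$$
b_n(y)=\max_R\
\frac{\|\wp(Dg^n_y\,R\,Dg^n_{g^{-n}y})\|}{\|\wp Dg^{2n}_{g^{-n}y}\|}\,,
$$
where $R$ runs over the linear maps of $T_yM$, with $\|R\|\le L$, that send some
unit vector of $E_y$ into $F_y$. By compactness, this maximum is an upper
semi-continuous function of $(y,E_y,F_y)$. So $b_n$ is measurable.

\begin{lemma}\label{l.minor}
$\limsup_{n\to\infty}\frac1n\log b_n(y)\le-\gamma_p(g,y)$.
\end{lemma}

\begin{proof}
Choose a basis $e_1,\dots,e_d$ of $T_yM$, with $e_i$ in the Oseledets subspace of
$\lambda_i=\lambda_i(g,y)$. At the points $g^{\pm n}(y)$ use the bases of unit
vectors $Dg^{\pm n}e_i/\|Dg^{\pm n}e_i\|$. They span parallelepipeds of volume
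$e^{o(n)}$, since $g$ preserves volume and $\sum\lambda_i=0$. By Cramer's rule,
the changes to and from orthonormal bases have norm $e^{o(n)}$. Hence, up to a
factor $e^{o(n)}$ that is uniform in $R$, the norm of $\wp(Dg^nR\,Dg^n)$ is the
largest absolute value of a $p\times p$ minor of the matrix of $Dg^nR\,Dg^n$.

That matrix has entries $\|Dg^ne_i\|\,R_{ij}\,\|Dg^{-n}e_j\|^{-1}$. Its minor with
rows $I$ and columns $J$ is
$$
\det(R_{IJ})\,e^{n(\lambda_I+\lambda_J)+o(n)},
\qquad\text{where }\lambda_I=\textstyle\sum_{i\in I}\lambda_i\,.
$$
Let $P=\{1,\dots,p\}$. Taking $R$ to be the identity, we see that the denominator
of $b_n(y)$ is $e^{2n\lambda_P+o(n)}$. If $R$ sends a non-zero vector of $E_y$ into
$F_y$, then $\det(R_{PP})=0$. Every other pair $(I,J)$ has
$\lambda_I+\lambda_J\le2\lambda_P-\gamma_p(g,y)$, and $\det(R_{IJ})$ is bounded.
\end{proof}

\subsection{A small but definite decrease}

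The point of the next statement is that $c$ does not depend on $g$, $O$, $a$
or~$\eta$.

\begin{proposition}\label{p.drop}
Given $0<\eps<1/2$ and $K\ge1$, there are $m\in\N$ and $c>0$ with the following
property. Let $g\in\GG$ satisfy $\|Dg^{\pm1}\|\le K$, let $O\subset M$ be open,
and let $a>0$. Let $A$ be the set of regular points $y$ of $g$ such that
$$
\gamma_p(g,y)>a,\qquad
\|Dg^m|_{F_y}\|>\tfrac12\,\mm(Dg^m|_{E_y}),\qquad
y,g(y),\dots,g^m(y)\in O,
$$
and let $\hA=\bigcup_{j\in\Z}g^j(A)$. Then for every $\eta>0$ there is $h\in\GG$
with $|h|<\eps$, $\supp h\subset O$, $\mu(\supp h)<\eta$, and
$$
\LE_p(gh)\le\LE_p(g)-c\,a\,\mu(\hA).
$$
\end{proposition}

\begin{proof}
Take $m$ and $\theta$ from proposition~\ref{p.local}, and put
$$
c=\tfrac1{36}(\theta/4)^d,\qquad \sigma=c\,a\,\mu(\hA).
$$
If $\sigma=0$ we take $h$ to be the identity, so assume $\sigma>0$. Let $\nu$ and
$C$ be given by lemma~\ref{l.adapted}, and write $\phi(x)=\nu(Dg_x)$ and
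$C'=2C+2d\log(2K)$. By part 1 of lemma~\ref{l.tower}, we may remove the periodic
points from $A$ without changing $\mu(\hA)$.

\paragraph{Step 1:} Choice of a tower.

Define $b_n$ with $L=K^{2m}$, and let $A_n=\{y\in A;\ b_n(y)<e^{-na-2C}\}$. By
lemma~\ref{l.minor}, each point of $A$ belongs to $A_n$ for all large $n$. So each
point of $\hA$ belongs to $\bigcup_{|j|\le n}g^j(A_n)$ for all large $n$. Fix $n>m$
such that
\begin{equation}\label{e.n}
\mu\Big(\bigcup_{|j|\le n}g^j(A_n)\Big)>\frac{\mu(\hA)}2
\qquad\text{and}\qquad
\frac{m+1}{2n}<\min\Big\{\eta,\frac\sigma{C'}\Big\}.
\end{equation}
Let $Y\subset A_n$ be given by part 2 of lemma~\ref{l.tower}, with $\ell=2n$. The
union in~\eqref{e.n} is covered by the sets $g^j(Y)$ with $|j|<3n$, and so
\begin{equation}\label{e.Y}
\mu(Y)>\mu(\hA)/(12n).
\end{equation}
Replace $Y$ by a compact subset that still satisfies~\eqref{e.Y}. Then $Y$ has an
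open neighborhood $U$ such that the sets $g^j(U)$, $-n\le j<n$, are pairwise
disjoint, and those with $0\le j\le m$ lie in $O$.

\paragraph{Step 2:} Definition of $h$.

For each $y\in Y$ there are unit vectors $v\in E_y$ and $w\in F_y$
satisfying~\eqref{e.vw}. Let $\Phi^y$ be the map given by
proposition~\ref{p.local}. Its derivative at $y$ is one of the maps $R$ in the
definition of $b_n(y)$. Since $y\in A_n$, lemma~\ref{l.adapted} gives
$$
\nu\big(D(g^n\Phi^yg^n)_{g^{-n}y}\big)
<\nu\big(Dg^{2n}_{g^{-n}y}\big)-na
\le\sum_{j=-n}^{n-1}\phi(g^jy)-na .
$$
By continuity, if $r=r(y)$ is small enough then
\begin{equation}\label{e.block}
\nu\big(D(g^n\Phi^yg^n)_{z_{-n}}\big)<\sum_{j=-n}^{n-1}\phi(z_j)-na
\quad\text{for any points }z_j\in g^j(B_r(y)).
\end{equation}
We also take $r$ so small that $B_r(y)\subset U$, that
$\mu(B_{\theta r}(y))\ge(\theta/4)^d\mu(B_{3r}(y))$, and that
proposition~\ref{p.local} provides a diffeomorphism $h^y$ for this radius.

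Cover $Y$ by finitely many of the balls $B_{r(y)}(y)$. Going through them in order
of decreasing radius, keep each ball that is disjoint from those already kept. We
get disjoint balls $U_i=B_{r_i}(y_i)$ such that the $B_{3r_i}(y_i)$ cover $Y$. Let
$W=\bigcup_iB_{\theta r_i}(y_i)$. Then $\mu(W)\ge(\theta/4)^d\mu(Y)$ and so,
by~\eqref{e.Y},
\begin{equation}\label{e.W}
na\,\mu(W)\ge3\sigma .
\end{equation}
The sets $g^j(U_i)$, for all $i$ and $-n\le j<n$, are pairwise disjoint. So the
$h^{y_i}$ have disjoint supports, and their composition $h$ satisfies $|h|<\eps$.
Its support $S$ is contained in $\bigcup_{j=0}^mg^j(U)\subset O$. As
$\mu(U)\le1/(2n)$, it follows from~\eqref{e.n} that
\begin{equation}\label{e.S}
\mu(S)<\eta\qquad\text{and}\qquad C'\mu(S)<\sigma .
\end{equation}

\paragraph{Step 3:} Estimation of the exponent of $\tg=gh$.

Consider the function
$$
\psi=\phi+C'\,\mathbf 1_S-na\,\mathbf 1_W .
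$$
Outside $S$ we have $D\tg=Dg$. At every point we have
$\nu(D\tg_x)\le C+p\log(2K)$ and $\phi(x)\ge-C-p\log K$. Therefore
\begin{equation}\label{e.one}
\nu(D\tg_x)\le\psi(x)+na\,\mathbf 1_W(x)\quad\text{for all }x\in M.
\end{equation}
For $-n\le j<n$, the map $\tg$ sends $g^j(U_i)$ onto $g^{j+1}(U_i)$, and it
coincides there with $g$ unless $0\le j\le m$. In particular the sets $\tg^j(W)$,
$-n\le j<n$, are pairwise disjoint. By (ii) in proposition~\ref{p.local}, we have
$\tg^{2n}=g^n\Phi^{y_i}g^n$ on $g^{-n}(B_{\theta r_i}(y_i))$.
Thus~\eqref{e.block} gives
\begin{equation}\label{e.many}
\nu\big(D\tg^{2n}_{\tg^{-n}z}\big)\le\sum_{j=-n}^{n-1}\psi(\tg^jz)
\quad\text{for all }z\in W.
\end{equation}

Now take any $x\in M$ and $k\ge1$. The intervals $[t-n,t+n)$ around the times
$t\in[0,k)$ with $\tg^t(x)\in W$ are pairwise disjoint, and all but at most two of
them are contained in $[0,k)$. Use~\eqref{e.many} on the intervals that are
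contained in $[0,k)$, and~\eqref{e.one} at all the remaining times. By
subadditivity of $\nu$,
$$
\log\|\wp D\tg^k_x\|\le C+\nu(D\tg^k_x)\le C+2na+\sum_{j=0}^{k-1}\psi(\tg^jx).
$$
Integrate, divide by $k$, and let $k\to\infty$. By~\eqref{e.LE},
lemma~\ref{l.adapted}, \eqref{e.S} and~\eqref{e.W},
\[
\LE_p(\tg)\le\int\psi\,d\mu\le(\LE_p(g)+\sigma)+\sigma-3\sigma
=\LE_p(g)-\sigma.\qedhere
\]
\end{proof}

\subsection{Minimization}

\begin{proposition}\label{p.gap}
For every $f\in\GG$,
$$
\liminf_{g\to f,\ g\in\GG}\int_M\gamma_p(g,x)\,d\mu(x)
\le\int_{\DD_p(f)}\gamma_p(f,x)\,d\mu(x).
$$
\end{proposition}

\begin{proof}
Fix $0<\eps<1/2$ and $\delta>0$. Let $K=2\max\|Df^{\pm1}\|$, and take $m$ and $c$
from proposition~\ref{p.drop}. Write $D=\DD_p(f,m)$. By part 1 of
lemma~\ref{l.dom}, there is $N$ such that $D^N=\DD_p^N(f,m)$ satisfies
$\mu(D^N\minus D)<\delta$. Let $\eta=\delta/(2N+2m+1)$ and
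$$
\HH=\big\{h\in\GG;\ |h|<\eps,\ \ \supp h\cap D=\varnothing,\ \
\mu(\supp h)<\eta\big\}.
$$
This set contains the identity, and $\LE_p\ge0$. So we may choose $h\in\HH$ such
that $g=fh$ satisfies
\begin{equation}\label{e.min}
\LE_p(g)<\inf_{h'\in\HH}\LE_p(fh')+c\,\delta^2 .
\end{equation}

Apply proposition~\ref{p.drop} to $g$, with $a=\delta$, with
$O=M\minus(D\cup\supp h)$, and with $\eta-\mu(\supp h)$ in the place of $\eta$. We
get sets $A$ and $\hA$, and a diffeomorphism $h_1$ such that
$\LE_p(fhh_1)\le\LE_p(g)-c\,\delta\,\mu(\hA)$. By~\eqref{e.max}, $hh_1$ belongs to
$\HH$. Hence~\eqref{e.min} implies
$$
\mu(\hA)<\delta .
$$

Let $Z=\bigcup_{|j|\le N+m}f^j(\supp h)$, so that $\mu(Z)<\delta$. We claim that
every regular point $x$ of $g$ with $\gamma_p(g,x)>\delta$ belongs to
$D^N\cup Z\cup\hA$. Indeed, suppose $x\notin D^N\cup Z$. Then the points $f^j(x)$,
$|j|\le N+m$, lie in the open set $O$, where $g=f$. Let $E_x\oplus F_x$ be the
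splitting associated to $g$ at $x$. Since $x\notin D^N$, this pair of subspaces
violates~\eqref{e.dom} for some $|k|\le N$. All the derivatives of $f$ involved
coincide with those of $g$. This means that $g^k(x)\in A$, which proves the claim.

Therefore $\gamma_p(g,\cdot)\le\delta$ on $M\minus D$, except on a set of measure
less than $3\delta$, where it is at most $2\log K$. On the invariant set $D$ we
have $g=f$ and $Dg=Df$. It follows that
$$
\int_M\gamma_p(g,x)\,d\mu(x)\le\int_D\gamma_p(f,x)\,d\mu(x)+\delta+6\delta\log K .
$$
Since $D\subset\DD_p(f)$, and $\eps$ and $\delta$ are arbitrarily small, the proof
is complete.
\end{proof}

\subsection{End of the proof of the theorems}\label{ss.end}

\begin{proof}[Proof of theorem~\ref{t.jump}]
With the convention $\LE_0=\LE_d=0$, every $g\in\GG$ satisfies
$$
2\,\LE_p(g)=\LE_{p-1}(g)+\LE_{p+1}(g)+\int_M\gamma_p(g,x)\,d\mu(x).
$$
The first two terms on the right are upper semi-continuous. So, by
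proposition~\ref{p.gap} and the same identity for $f$,
\begin{align*}
\liminf_{g\to f}2\,\LE_p(g)
&\le\LE_{p-1}(f)+\LE_{p+1}(f)+\int_{\DD_p(f)}\gamma_p(f,x)\,d\mu(x)\\
&=2\,\LE_p(f)-\int_{M\minus\DD_p(f)}\gamma_p(f,x)\,d\mu(x).\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of theorems~\ref{t.vol} and~\ref{t.cont}, and of part 1 of
theorem~\ref{t.sympl}]
Suppose that $\LE_p:\GG\to\R$ is continuous at $f$. By theorem~\ref{t.jump}, almost
every $x$ with $\gamma_p(f,x)>0$ belongs to $\DD_p(f)$. By part 2 of
lemma~\ref{l.dom}, the splitting $E_x\oplus F_x$ of index $p$ is then dominated at
$x$. If this holds for all $p$, the Oseledets splitting is dominated at almost
every point where it is not trivial.

The continuity points of an upper semi-continuous function form a residual subset
of the Baire space $\GG$. Intersecting these subsets for $p=1,\dots,d-1$ gives the
generic statement.
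\end{proof}

\begin{proof}[Proof of part 2 of theorem~\ref{t.sympl}]
The exponents of a symplectic map satisfy $\lambda_{q+1}=-\lambda_q$. So either
both vanish or $\gamma_q(f,x)>0$. At almost every point of the second kind the
splitting $E\oplus F$ of index $q$ is dominated, as we have just seen. We conclude
as in \cite[section~2.3]{BV}. The form $\omega$ is invariant, and vectors of $E$
(respectively $F$) tend to zero in the past (respectively future). Hence $E$ and
$F$ are Lagrangian. By~\eqref{e.dom}, their angle is bounded from zero along the
orbit. So $\omega$ identifies $F$ with the dual of $E$, invariantly and with
bounded distortion. Consequently the product $\mm(Df^n|_E)\,\|Df^n|_F\|$ is bounded
from zero and infinity, uniformly in $n$ and along the orbit. By domination, the
quotient $\mm(Df^n|_E)/\|Df^n|_F\|$ grows at a uniform exponential rate. Thus $E$
is uniformly expanded and $F$ is uniformly contracted.
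\end{proof}

\begin{thebibliography}{99}

\bibitem{Arnold}
L.~Arnold. \emph{Random dynamical systems}. Springer, 1998.

\bibitem{AB}
A.~Avila and J.~Bochi. Trieste lecture notes on Lyapunov exponents, part I.
ICTP, 2008.

\bibitem{ACW}
A.~Avila, S.~Crovisier, and A.~Wilkinson. Diffeomorphisms with positive metric
entropy. \emph{Publ. Math. IH\'ES}, 124:319--347, 2016.

\bibitem{B02}
J.~Bochi. Genericity of zero Lyapunov exponents.
\emph{Ergodic Theory Dynam. Systems}, 22:1667--1696, 2002.

\bibitem{B10}
J.~Bochi. $C^1$-generic symplectic diffeomorphisms: partial hyperbolicity and zero
centre Lyapunov exponents. \emph{J. Inst. Math. Jussieu}, 9:49--93, 2010.

\bibitem{B18}
J.~Bochi. Ergodic optimization of Birkhoff averages and Lyapunov exponents.
arXiv:1712.01612.

\bibitem{BKRH}
J.~Bochi, A.~Katok, and F.~Rodriguez Hertz. Flexibility of Lyapunov exponents.
arXiv:1908.07891.

\bibitem{BV}
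J.~Bochi and M.~Viana. The Lyapunov exponents of generic volume-preserving and
symplectic maps. \emph{Ann. of Math.}, 161:1423--1485, 2005. Section numbers refer
to the preprint of June 2002, arXiv:math/0206189.

\bibitem{BDP}
C.~Bonatti, L.~J. D\'\i az, and E.~R. Pujals. A $C^1$-generic dichotomy for
diffeomorphisms: weak forms of hyperbolicity or infinitely many sinks or sources.
\emph{Ann. of Math.}, 158:355--418, 2003.

\bibitem{BCF}
J.~Buzzi, S.~Crovisier, and T.~Fisher. Local perturbations of conservative
$C^1$-diffeomorphisms. arXiv:1612.06914.

\bibitem{Franks}
J.~Franks. Necessary conditions for stability of diffeomorphisms.
\emph{Trans. Amer. Math. Soc.}, 158:301--308, 1971.

\bibitem{ManeECL}
R.~Ma\~n\'e. An ergodic closing lemma. \emph{Ann. of Math.}, 116:503--540, 1982.

\bibitem{ManeICM}
R.~Ma\~n\'e. Oseledec's theorem from the generic viewpoint. In \emph{Proceedings of
the International Congress of Mathematicians (Warsaw, 1983)}, pages 1269--1276.
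PWN, 1984.

\bibitem{ManeSketch}
R.~Ma\~n\'e. The Lyapunov exponents of generic area preserving diffeomorphisms. In
\emph{International Conference on Dynamical Systems (Montevideo, 1995)}, pages
110--119. Longman, 1996.

\bibitem{Viana}
M.~Viana. \emph{Lectures on Lyapunov exponents}. Cambridge University Press, 2014.

\end{thebibliography}

\end{document}
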